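\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{question}[definition]{Question}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gExt}{\underline{Ext}}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\Tor}{Tor}

\newcommand{\m}{\mathfrak{m}}

\begin{document}

\setcounter{tocdepth}{1}

\title[Global Dimension and Growth of Connected Graded Algebras]{Connected Graded Algebras Whose Global Dimension Exceeds Their Gelfand-Kirillov Dimension}
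\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we show that the global dimension and the Gelfand-Kirillov dimension of a connected graded algebra need not agree when both are finite. This settles a question which goes back to Anick. Our simplest example has three generators, four relations, the Hilbert series of a polynomial ring in three variables, and global dimension four. More generally, over any field and for all $2\leqslant g\leqslant d\leqslant 2g-2$, we construct a finitely presented PI algebra with Hilbert series $(1-t)^{-g}$ and global dimension $d$. The construction turns a failure of the Auslander-Buchsbaum formula into an extra unit of global dimension. We also give a quadratic example, and an example which is finitely generated but not finitely presented. None of these algebras is noetherian.
\end{abstract}

\maketitle

\tableofcontents

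\section{Introduction}
A connected graded algebra $A$ has two basic dimensions: the global dimension $\gldim A$, and the Gelfand-Kirillov dimension $\GKdim A$, which measures its growth. Finiteness of both is part of the definition of regularity given by Artin and Schelter \cite{AS}. In 1985, Anick \cite{An1} proved that a monomial algebra of polynomial growth and finite global dimension $d$ is finitely presented, and that its Hilbert series is
\begin{equation}\label{product formula}
\prod_{i=1}^d\frac{1}{1-t^{e_i}}
\end{equation}
for some positive integers $e_i$. He asked whether \eqref{product formula} remains valid without the monomial hypothesis; see also \cite[Chapter 7]{PP}. The order of the pole of \eqref{product formula} at $t=1$ is $d$, so a positive answer would give a positive answer to the following weaker question.

\begin{question}\label{main question}
Let $A$ be a finitely generated connected graded algebra such that $\gldim A$ and $\GKdim A$ are both finite. Is $\gldim A=\GKdim A$?
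\end{question}

The equality is classical for commutative algebras and for enveloping algebras of graded Lie algebras. Gateva-Ivanova \cite{GI} extended Anick's result to algebras whose associated monomial algebra has finite global dimension, and the noetherian PI case follows from the work of Stafford and Zhang \cite{SZ}. Two known examples come close to violating it. Rogalski and Sierra \cite{RS} constructed noetherian Koszul algebras of finite global dimension which are not AS-Gorenstein and for which the Auslander-Buchsbaum formula fails, but both dimensions of these algebras are $4$. Iyudu and Shkarin \cite{IS} found a Koszul algebra with three generators and global dimension $4$, but it has exponential growth.

We prove that the answer to Question \ref{main question} is negative over every field $k$.

\begin{theorem}[Corollary \ref{three generators}]
The algebra
$$k\langle x,y,z\rangle/(xy,\ xz+yz,\ zx,\ zy^2)$$
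has Hilbert series $(1-t)^{-3}$, Gelfand-Kirillov dimension $3$ and global dimension $4$.
\end{theorem}

The difference of the two dimensions can be arbitrarily large, and their ratio can be arbitrarily close to $2$.

\begin{theorem}[Theorem \ref{all pairs}]
For any integers $g$ and $d$ with $2\leqslant g\leqslant d\leqslant 2g-2$, there is a connected graded algebra $A$, generated in degree $1$, with the following properties.
\begin{itemize}
\item[(1)] The Hilbert series of $A$ is $(1-t)^{-g}$. In particular, $\GKdim A=g$.
\item[(2)] $\gldim A=d$.
\item[(3)] The trivial module has a finite resolution by finitely generated graded free modules. In particular, $A$ is finitely presented.
\item[(4)] $A$ satisfies a polynomial identity.
\end{itemize}
\end{theorem}

Our construction is related to the work of Li and Wu \cite[Section 8]{LW}. They treat the Auslander-Buchsbaum formula as a property which a graded algebra may or may not have, and they characterize it for noetherian commonly graded algebras with a balanced dualizing complex, extending a theorem of J{\o}rgensen \cite{Jo}. Over a connected graded algebra $B$ of finite global dimension, the formula forbids a module without socle to have projective dimension $\gldim B$. We show that the same prohibition is what keeps global dimension from outrunning growth under a certain one-variable extension of $B$.

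The extension $B[z;a,R]$ is built from a point module $R$ and a linear form $a$ acting injectively on $B$ and on $R$ (see Definition \ref{admissible}). It always raises the Gelfand-Kirillov dimension by one, while its global dimension depends on the projective dimension of $R$.

\begin{theorem}[Theorem \ref{extension theorem}]
Let $(a,R)$ be an admissible pair over a connected graded algebra $B$, and let $A=B[z;a,R]$. Then
$$H_A(t)=\frac{H_B(t)}{1-t}\quad\text{and}\quad \gldim A=\max\{\gldim B,\ \pdim_BR+2\}.$$
\end{theorem}

So the global dimension goes up by two if $\pdim_BR=\gldim B$. Moreover, the new algebra carries an admissible pair which violates the Auslander-Buchsbaum formula in the same way (Proposition \ref{new pair} and Theorem \ref{the family}), and the process can be repeated.

Several ingredients have precedents. The algebra $B[z;a,R]$ is the tensor algebra of a bimodule, and its homology is computed by a standard argument. The device of recording the behaviour of a module in the homology of a larger algebra goes back at least to Anick \cite{An2}. Ideals which are the tensor product of a left module and a right module, together with the bound $2g-2$, are familiar from quasi-hereditary algebras \cite{DR}. Our lower bound for the global dimension comes from a long chain of linear zero-divisors, and such a chain is also present in the example of \cite{IS}. The new point is that all of this can be done with polynomial growth.

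The same extension shows that Question \ref{main question} has a negative answer for quadratic algebras, and that the finite presentation statement in Anick's theorem does not extend beyond monomial algebras either.

\begin{theorem}[Theorems \ref{quadratic example} and \ref{infinitely presented example}]\leavevmode
\begin{itemize}
\item[(1)] There is a quadratic algebra with Hilbert series $(1-t)^{-4}$ and global dimension $5$.
\item[(2)] There is an algebra generated by three elements of degree $1$, with Hilbert series $(1-t)^{-3}$ and global dimension $4$, which is not finitely presented.
\end{itemize}
\end{theorem}

It should be stressed that our algebras have zero-divisors and are not noetherian (Remark \ref{limits}). We do not settle Question \ref{main question} for noetherian algebras or for AS-regular algebras. Nor do we decide whether the inequality $\GKdim A\leqslant\gldim A$ always holds in the setting of Question \ref{main question}.

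Here is the plan of the article. In Section \ref{Preliminaries}, we fix notations and record a lower bound for projective dimensions. In Section \ref{Extensions by Point Modules}, we define $B[z;a,R]$, compute its Hilbert series and Poincar\'e series, and show that the construction can be iterated. In Section \ref{Polynomial Growth and Large Global Dimension}, we carry out the iteration and answer Question \ref{main question}. In Section \ref{Further Examples}, we treat quadratic algebras, infinite presentations and deformations.

\section{Preliminaries}\label{Preliminaries}
\subsection{Notations and Conventions}
Throughout, $k$ is an arbitrary field and $\otimes$ means $\otimes_k$. A connected graded algebra is a locally finite $\mathbb{N}$-graded $k$-algebra $A$ with $A_0=k$. We write $\m_A=A_{\geqslant 1}$, and denote the trivial module $A/\m_A$ by $k$. The generators of a free algebra $k\langle x_1,\cdots,x_n\rangle$ have degree $1$.

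All modules are graded, locally finite and bounded-below, and they are right modules unless otherwise stated. The shift $X(n)$ of $X$ is given by $X(n)_i=X_{n+i}$. The Hilbert series and the Poincar\'e series of an $A$-module $X$ are
$$H_X(t)=\sum_j(\dim X_j)\,t^j\quad\text{and}\quad P^A_X(s,t)=\sum_{i,j}\big(\dim\Tor_i^A(X,k)_j\big)\,s^it^j.$$

We use the following standard facts (see \cite[Chapter 1]{PP}). The module $X$ has a minimal graded free resolution, whose $i$-th term is $\Tor_i^A(X,k)\otimes A$. Thus
$$\pdim_AX=\sup\{i\mid \Tor_i^A(X,k)\neq 0\}\quad\text{and}\quad \gldim A=\pdim_Ak.$$
The algebra $A$ is finitely presented if and only if $\Tor_1^A(k,k)$ and $\Tor_2^A(k,k)$ are finite-dimensional. If $A$ is finitely generated and $H_A(t)=(1-t)^{-g}$, then $\GKdim A=g$.

We call $X$ perfect if it has a finite resolution by finitely generated graded free modules, that is, if $P^A_X(s,t)$ has only finitely many terms. If two modules in a short exact sequence are perfect, then so is the third.

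A point module over $A$ is a module $A/I$, where $I$ is a graded right ideal, with Hilbert series $(1-t)^{-1}$.

\subsection{Projective Dimension and Depth}
The following well-known observation provides all the lower bounds that we need.

\begin{lemma}\label{chain}
Let $A$ be a connected graded algebra and $X$ an $A$-module with $X_j=0$ for $j<0$. Suppose that $v\in X_0$ and $b_1,\cdots,b_d\in A_1$ are non-zero elements such that
$$vb_1=0\quad\text{and}\quad b_ib_{i+1}=0\ \text{ for } 1\leqslant i<d.$$
Then $\pdim_AX\geqslant d$.
\end{lemma}
\begin{proof}
The groups $\Tor_i^A(X,k)$ are the homology groups of the normalized bar complex, whose $i$-th term is $X\otimes\m_A^{\otimes i}$. By assumption, $v\otimes b_1\otimes\cdots\otimes b_d$ is a non-zero cycle of internal degree $d$. It is not a boundary, because $X\otimes\m_A^{\otimes(d+1)}$ vanishes in internal degree $d$.
\end{proof}

The depth of $X$ is $\depth_AX=\inf\{i\mid\gExt^i_A(k,X)\neq 0\}$. The next theorem is the connected case of \cite[Theorem 8.2]{LW}, and is originally due to J{\o}rgensen \cite{Jo}. It enters the proofs only in Corollary \ref{role of AB} (2).

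\begin{theorem}[Auslander-Buchsbaum Formula]\label{AB formula}
Let $B$ be a noetherian connected graded algebra with a balanced dualizing complex. If $X$ is a non-zero finitely generated $B$-module of finite projective dimension, then
$$\pdim_BX+\depth_BX=\depth_BB.$$
\end{theorem}

\section{Extensions by Point Modules}\label{Extensions by Point Modules}
In this section we introduce the extension on which all our examples are based. Let $B$ be a connected graded algebra.

\begin{definition}\label{admissible}
An admissible pair $(a,R)$ over $B$ consists of an element $a\in B_1$ and a point module $R=B/I$ such that
\begin{itemize}
\item[(1)] right multiplication by $a$ is injective on $B$;
\item[(2)] right multiplication by $a$ is injective on $R$.
\end{itemize}
For such a pair, let
$$B[z;a,R]=B\langle z\rangle/(az,\ zI),$$
where $\deg z=1$ and $B\langle z\rangle$ is the free product of $B$ and $k[z]$.
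\end{definition}

For the remainder of this section we fix an admissible pair $(a,R)$, and we set
$$A=B[z;a,R]\quad\text{and}\quad L=B/Ba.$$
So $L$ is a left $B$-module. The projections of $L$ and $R$ onto their degree $0$ parts are both denoted by $\varepsilon$.

\begin{lemma}\label{L and R}\leavevmode
\begin{itemize}
\item[(1)] $H_L(t)H_R(t)=H_B(t)$.
\item[(2)] $\Tor_0^B(k,L)\cong k$, $\Tor_1^B(k,L)\cong k(-1)$, and $\Tor_i^B(k,L)=0$ for $i>1$.
\item[(3)] The images of $1,a,a^2,\cdots$ form a basis of $R$.
\item[(4)] $\Tor_i^B(R,L)=0$ for $i>0$, and $r\otimes l\mapsto\varepsilon(r)\varepsilon(l)$ gives an isomorphism $R\otimes_BL\cong k$.
\end{itemize}
\end{lemma}
\begin{proof}
By condition (1) of Definition \ref{admissible}, $L$ has the minimal free resolution
\begin{equation}\label{resolution of L}
0\to B(-1)\xrightarrow{\ \cdot a\ }B\to L\to 0.
\end{equation}
This gives (2), and also $H_L(t)=(1-t)H_B(t)$, which is (1).

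Every $R_i$ with $i\geqslant 0$ is one-dimensional, so right multiplication by $a$ maps $R_i$ bijectively onto $R_{i+1}$. This proves (3). Tensoring \eqref{resolution of L} with $R$, we see that $\Tor^B_*(R,L)$ is the homology of the injective map $R(-1)\to R$ with image $R_{\geqslant 1}$. Hence (4) holds.
\end{proof}

There are algebra morphisms $B\to A$ and $\rho:A\to B$ with $\rho(z)=0$, whose composition is the identity of $B$. Let $J=\Ker\rho$.

\begin{lemma}\label{structure}\leavevmode
\begin{itemize}
\item[(1)] $A=B\oplus J$ and $J=\bigoplus_{n\geqslant 1}Bz^nB$. For $n\geqslant 1$, there is an isomorphism of graded $(B,B)$-bimodules
$$(L\otimes R)(-n)\to Bz^nB,\quad l\otimes r\mapsto lz^nr.$$
\item[(2)] For $m,n\geqslant 1$, $l,l'\in L$ and $r,r'\in R$,
\begin{equation}\label{multiplication}
(lz^mr)(l'z^nr')=\varepsilon(r)\varepsilon(l')\,lz^{m+n}r'.
\end{equation}
\item[(3)] $J\cong\big(L\otimes(R\otimes_BA)\big)(-1)$ as graded $(B,A)$-bimodules.
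\item[(4)] $\Tor_i^B(R,A)=0$ for $i>0$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) and (2). The algebra $B\langle z\rangle$ is the tensor algebra over $B$ of the free bimodule $BzB\cong(B\otimes B)(-1)$. The sub-bimodule generated by $az$ and $zI$ corresponds to $Ba\otimes B+B\otimes I$. Hence $A$ is the tensor algebra $T_B(M)$ of $M=(L\otimes R)(-1)$. By Lemma \ref{L and R} (4), for $n\geqslant 1$,
$$M^{\otimes_Bn}\cong\big(L\otimes(R\otimes_BL)^{\otimes(n-1)}\otimes R\big)(-n)\cong(L\otimes R)(-n).$$
Under these isomorphisms, the multiplication of $T_B(M)$ becomes \eqref{multiplication}.

(3) As for any tensor algebra, $J\cong M\otimes_BA$.

(4) By (1), the left $B$-module $A$ is a direct sum of $B$ and shifts of $L$. So the claim follows from Lemma \ref{L and R} (4).
\end{proof}

We can now compute the invariants of $A$.

\begin{theorem}\label{extension theorem}
Let $(a,R)$ be an admissible pair over a connected graded algebra $B$, and let $A=B[z;a,R]$. Then
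\begin{itemize}
\item[(1)] $H_A(t)=H_B(t)/(1-t)$.
\item[(2)] $P^A_k(s,t)=P^B_k(s,t)+st(1+st)P^B_R(s,t)$.
\item[(3)] $\gldim A=\max\{\gldim B,\ \pdim_BR+2\}$.
\end{itemize}
\end{theorem}
\begin{proof}
(1) By Lemmas \ref{structure} (1) and \ref{L and R} (1), $H_A(t)=\sum_{n\geqslant 0}t^nH_B(t)$.

(2) Let $G$ be a graded free resolution of $k$ as a right $B$-module, and let $Q$ be a graded free resolution of $k$ as a left $A$-module. Consider the exact sequence of graded $(B,A)$-bimodules
\begin{equation}\label{basic sequence}
0\to J\to A\xrightarrow{\ \rho\ }B\to 0.
\end{equation}
Applying $G\otimes_B-\otimes_AQ$ and using Lemma \ref{structure} (3), we obtain an exact sequence of complexes
\begin{equation}\label{sequence of complexes}
0\to\big((G\otimes_BL)\otimes(R\otimes_BQ)\big)(-1)\to G\otimes_BQ\to G\otimes_AQ\to 0.
\end{equation}
In the last term, $A$ acts on $G$ through $\rho$.

The maps $G\otimes_BQ\to G\otimes_Bk$ and $G\otimes_AQ\to k\otimes_AQ$ are quasi-isomorphisms. So the second and the third complexes in \eqref{sequence of complexes} have homology $\Tor^B_*(k,k)$ and $\Tor_*^A(k,k)$ respectively. The map between these groups is the one induced by the inclusion $B\to A$. It is injective, because $\rho$ induces a left inverse.

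By Lemma \ref{structure} (4), $Q$ is a resolution of $k$ by left $B$-modules which are acyclic for $R\otimes_B-$. Hence $R\otimes_BQ$ has homology $\Tor_*^B(R,k)$. The homology of $G\otimes_BL$ is given by Lemma \ref{L and R} (2). By the K\"unneth formula, the long exact sequence of \eqref{sequence of complexes} breaks into exact sequences
$$0\to\Tor_i^B(k,k)\to\Tor_i^A(k,k)\to\Tor_{i-1}^B(R,k)(-1)\oplus\Tor_{i-2}^B(R,k)(-2)\to 0.$$
This proves (2).

(3) All coefficients in (2) are non-negative, so it suffices to compare the degrees in $s$.
\end{proof}

The next corollary explains the role of the Auslander-Buchsbaum formula.

\begin{corollary}\label{role of AB}
Suppose $\gldim B=d<\infty$.
\begin{itemize}
\item[(1)] $\gldim A\leqslant d+2$, and equality holds if and only if $\pdim_BR=d$.
\item[(2)] If $B$ is noetherian with a balanced dualizing complex, then $\gldim A\leqslant d+1$.
\end{itemize}
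\end{corollary}
\begin{proof}
(1) This is immediate from Theorem \ref{extension theorem} (3).

(2) Theorem \ref{AB formula} applied to $k$ gives $\depth_BB=d$. Since $a$ acts injectively on $R$, we have $\depth_BR\geqslant 1$. So $\pdim_BR\leqslant d-1$ by Theorem \ref{AB formula}, and (1) applies.
\end{proof}

To repeat the construction, we need an admissible pair over $A$. Let
$$a'=a+z\quad\text{and}\quad R'=A/(\m_BA+z^2A).$$

\begin{proposition}\label{new pair}\leavevmode
\begin{itemize}
\item[(1)] $(a',R')$ is an admissible pair over $A$.
\item[(2)] If $k$ and $R$ are perfect $B$-modules, then $k$ and $R'$ are perfect $A$-modules.
\end{itemize}
\end{proposition}
\begin{proof}
(1) The decomposition in Lemma \ref{structure} (1) is a grading of $A$ by the degree in $z$. Right multiplication by $a$ preserves this grading. It is injective on every component, since it is injective on $B$ and on $R$. Let $0\neq f\in A$, and let $f_0$ be its non-zero component of lowest degree in $z$. Then $f_0a\neq 0$ is a component of $fa'$. So right multiplication by $a'$ is injective on $A$.

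By Lemma \ref{structure} (1) and (2),
$$\m_BA=\m_B\oplus\bigoplus_{n\geqslant 1}L_{\geqslant 1}z^nR\quad\text{and}\quad z^2A=\bigoplus_{n\geqslant 2}z^nR.$$
It follows from Lemma \ref{L and R} (3) that the images of $1,z,za,za^2,\cdots$ form a basis of $R'$. So $R'$ is a point module. The images of $a$ and $z^2$ in $R'$ vanish, and $za^iz=0$ in $A$ for $i\geqslant 1$. Hence in $R'$,
$$1\cdot a'=z\quad\text{and}\quad za^i\cdot a'=za^{i+1}\ \text{ for } i\geqslant 0.$$
Thus $a'$ acts injectively on $R'$.

(2) The $A$-module $k$ is perfect by Theorem \ref{extension theorem} (2). By Lemma \ref{structure} (4), the functor $-\otimes_BA$ takes a free resolution of $R$ to a free resolution of $R\otimes_BA$. So $R\otimes_BA$ is a perfect $A$-module.

The sequence \eqref{basic sequence} splits as a sequence of left $B$-modules. Applying $R\otimes_B-$ to it, and using Lemmas \ref{structure} (3) and \ref{L and R} (4), we get an exact sequence of $A$-modules
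$$0\to(R\otimes_BA)(-1)\to R\otimes_BA\to R\to 0,$$
where $A$ acts on $R$ through $\rho$. Therefore $R$ is a perfect $A$-module. By the proof of (1), $R'_{\geqslant 1}$ is annihilated by $z$ and is isomorphic to $R(-1)$. The exact sequence $0\to R(-1)\to R'\to k\to 0$ now shows that $R'$ is perfect.
\end{proof}

By the commutator ideal of an algebra we mean the two-sided ideal generated by all commutators.

\begin{lemma}\label{PI}
If the commutator ideal of $B$ is nilpotent, then so is the commutator ideal of $A$.
\end{lemma}
\begin{proof}
Let $\pi:A\to k[z]$ be the algebra morphism which kills $\m_B$ and fixes $z$, and let $N=J\cap\Ker\pi$. Then $N$ is spanned by the elements $lz^nr$ with $n\geqslant 1$, where $l$ and $r$ are homogeneous and $\varepsilon(l)\varepsilon(r)=0$. By \eqref{multiplication}, $JNJ=0$, and so $N^3=0$.

Let $C$ be the commutator ideal of $A$. Then $\pi(C)=0$, and $\rho(C^e)=0$ for some $e\geqslant 1$ by assumption. Hence $C^e\subseteq N$ and $C^{3e}=0$.
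\end{proof}

\section{Polynomial Growth and Large Global Dimension}\label{Polynomial Growth and Large Global Dimension}
In this section we iterate the extension, starting from a polynomial ring in one variable.

\begin{definition}
For $j\geqslant 1$, let $a_j=x_1+\cdots+x_j$. For $n\geqslant 1$, let $\Lambda_n$ be the quotient of $k\langle x_1,\cdots,x_n\rangle$ by the relations
\begin{align*}
a_{j-1}x_j&=0 &&(2\leqslant j\leqslant n),\\
x_jx_i&=0 &&(3\leqslant j\leqslant n,\ 1\leqslant i\leqslant j-2),\\
x_jx_{j-1}^2&=0 &&(3\leqslant j\leqslant n).
\end{align*}
Let $R^{(1)}=\Lambda_1$, and for $n\geqslant 2$ let
$$R^{(n)}=\Lambda_n/(x_1\Lambda_n+\cdots+x_{n-1}\Lambda_n+x_n^2\Lambda_n).$$
\end{definition}

\begin{lemma}\label{iteration}
For every $n\geqslant 1$, $(a_n,R^{(n)})$ is an admissible pair over $\Lambda_n$, and
$$\Lambda_{n+1}=\Lambda_n[x_{n+1};a_n,R^{(n)}].$$
\end{lemma}
\begin{proof}
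The pair $(x_1,k[x_1])$ is admissible over $\Lambda_1=k[x_1]$. Suppose that $(a_n,R^{(n)})$ is admissible. The defining relations of $\Lambda_{n+1}$ with $j=n+1$ are those imposed in Definition \ref{admissible}, so $\Lambda_{n+1}=\Lambda_n[x_{n+1};a_n,R^{(n)}]$. The pair $(a_{n+1},R^{(n+1)})$ is then the pair $(a',R')$ of Proposition \ref{new pair}, so it is admissible.
\end{proof}

The main result of the article is the following.

\begin{theorem}\label{the family}
Let $n\geqslant 2$. Then
\begin{itemize}
\item[(1)] $H_{\Lambda_n}(t)=(1-t)^{-n}$ and $\GKdim\Lambda_n=n$.
\item[(2)] $\gldim\Lambda_n=\pdim_{\Lambda_n}R^{(n)}=2n-2$.
\item[(3)] $k$ and $R^{(n)}$ are perfect $\Lambda_n$-modules.
\item[(4)] The commutator ideal of $\Lambda_n$ is nilpotent.
\end{itemize}
\end{theorem}
\begin{proof}
The statements (1), (3) and (4) are clear for $n=1$. By Lemma \ref{iteration} and induction, they follow for all $n$ from Theorem \ref{extension theorem} (1), Proposition \ref{new pair} (2) and Lemma \ref{PI} respectively.

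(2) Since $R^{(1)}$ is free, Theorem \ref{extension theorem} (3) gives $\gldim\Lambda_2=2$. By Corollary \ref{role of AB} (1) and induction, $\gldim\Lambda_n\leqslant 2n-2$.

For the lower bound, consider the following sequence of $2n-2$ non-zero elements of degree $1$:
$$a_{n-1},\ x_n,\ a_{n-2},\ x_{n-1},\ \cdots,\ a_1,\ x_2.$$
The product of any two consecutive terms is zero, because $a_{j-1}x_j=0$ for $j\geqslant 2$ and $x_ja_{j-2}=0$ for $j\geqslant 3$. The first term annihilates the generator of $R^{(n)}$. By Lemma \ref{chain},
\[
2n-2\leqslant\pdim_{\Lambda_n}R^{(n)}\leqslant\gldim\Lambda_n\leqslant 2n-2.
\qedhere
\]
\end{proof}

Thus $\Lambda_n$ is a counterexample to Question \ref{main question} for every $n\geqslant 3$. We describe the first one in more detail.

\begin{corollary}\label{three generators}
Let $A=k\langle x,y,z\rangle/(xy,\ xz+yz,\ zx,\ zy^2)$. Then $H_A(t)=(1-t)^{-3}$, $\GKdim A=3$ and $\gldim A=4$. The minimal graded free resolution of $k$ has the form
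\begin{multline*}
0\to A(-4)\to A(-3)^{\oplus 2}\oplus A(-4)\to A(-2)^{\oplus 3}\oplus A(-3)\\
\to A(-1)^{\oplus 3}\to A\to k\to 0.
\end{multline*}
\end{corollary}
\begin{proof}
With $(x,y,z)=(x_1,x_2,x_3)$, we have $A=\Lambda_3$. So only the last assertion needs a proof.

The algebra $B=\Lambda_2=k\langle x,y\rangle/(xy)$ has the basis $\{y^jx^l\mid j,l\geqslant 0\}$, and $P_k^B(s,t)=(1+st)^2$ by Theorem \ref{extension theorem} (2). The basis shows that the sum $xB+y^2B$ is direct, that $yB$ and $y^2B$ are free, and that $xB\cong(B/yB)(-1)$. Hence $R=B/(xB+y^2B)$ has Poincar\'e series $1+s(t+t^2)+s^2t^2$. By Theorem \ref{extension theorem} (2) again,
\begin{align*}
P_k^A(s,t)&=(1+st)^2+st(1+st)\big(1+s(t+t^2)+s^2t^2\big)\\
&=1+3st+s^2(3t^2+t^3)+s^3(2t^3+t^4)+s^4t^4.
\qedhere
\end{align*}
\end{proof}

The last term of this resolution cancels against a summand of the preceding term in the Euler characteristic. This is why the Hilbert series does not detect it.

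\begin{theorem}\label{all pairs}
Let $2\leqslant g\leqslant d\leqslant 2g-2$. There is a connected graded PI algebra $A$, generated in degree $1$, such that $H_A(t)=(1-t)^{-g}$, $\gldim A=d$, and $k$ is a perfect $A$-module.
\end{theorem}
\begin{proof}
Let $n=d-g+2\geqslant 2$ and $m=2g-2-d\geqslant 0$, and take $A=\Lambda_n\otimes k[y_1,\cdots,y_m]$ with $\deg y_i=1$. Then
$$H_A(t)=(1-t)^{-m}H_{\Lambda_n}(t)\quad\text{and}\quad P_k^A(s,t)=(1+st)^mP_k^{\Lambda_n}(s,t).$$
Since $n+m=g$ and $2n-2+m=d$, Theorem \ref{the family} shows that $H_A(t)=(1-t)^{-g}$, $\gldim A=d$ and $k$ is perfect. The commutator ideal of $A$ is extended from that of $\Lambda_n$, so it is nilpotent. Therefore $A$ satisfies the identity $[X_1,Y_1]\cdots[X_e,Y_e]=0$ for some $e$.
\end{proof}

\section{Further Examples}\label{Further Examples}
In this section we apply Theorem \ref{extension theorem} to some other admissible pairs. The algebras $\Lambda_n$ with $n\geqslant 3$ have cubic relations, and we first show that these can be avoided.

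\begin{theorem}\label{quadratic example}
The quadratic algebra
$$A=k\langle x,y,u,z\rangle/(xy,\ yu,\ xu-yx,\ xz+yz,\ zx,\ zu)$$
has Hilbert series $(1-t)^{-4}$ and global dimension $5$.
\end{theorem}
\begin{proof}
Let $B=k\langle x,y,u\rangle/(xy,\ yu,\ xu-yx)$. For the degree-lexicographic order with $x>y>u$, the leading words of the relations are $xy$, $yu$ and $xu$. The only ambiguity is $xyu$, and both of its reductions are zero. By the diamond lemma \cite{Be}, the words $u^iy^jx^l$ form a basis of $B$. So $H_B(t)=(1-t)^{-3}$. An algebra with a quadratic Gr\"obner basis is Koszul \cite{Pr}. Hence $P_k^B(s,t)=H_B(-st)^{-1}=(1+st)^3$ and $\gldim B=3$.

Let $a=x+y$. For a basis word $w$, the product $wx$ is a basis word ending in $x$, while $wy$ is either zero or a basis word ending in $y$. So right multiplication by $a$ is injective on $B$.

Let $R=B/(xB+uB)$, with generator $v$. It is spanned by the elements $vy^jx^l$. We have $vx=0$ and $vy^{j+1}x=vy^jxu$, so $vy^jx=0$ for all $j$ by induction. Thus $R$ is spanned by the elements $vy^j$. They are linearly independent, as $R$ maps onto $B/(x,u)=k[y]$. Hence $R$ is a point module on which $a$ acts as $y$, and $(a,R)$ is admissible.

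Since $vx=0$, $xy=0$ and $yu=0$, Lemma \ref{chain} gives $\pdim_BR=3$. Finally $A=B[z;a,R]$, and the assertion follows from Theorem \ref{extension theorem}.
\end{proof}

The tensor powers of this algebra are quadratic. So the difference of the two dimensions is unbounded among quadratic algebras as well.

\begin{theorem}\label{infinitely presented example}
The algebra
$$A=k\langle x,y,z\rangle/(xy,\ xz+yz,\ zy^jx\ \text{ for } j\geqslant 0)$$
has Hilbert series $(1-t)^{-3}$ and global dimension $4$, and it is not finitely presented.
\end{theorem}
\begin{proof}
Let $B=k\langle x,y\rangle/(xy)$, $a=x+y$ and $I=\sum_{j\geqslant 0}y^jxB$. Then $I$ has the basis $\{y^jx^l\mid j\geqslant 0,\ l\geqslant 1\}$. So $R=B/I\cong k[y]$ is a point module on which $a$ acts as $y$. By Lemma \ref{iteration}, $a$ also acts injectively on $B$. Thus $(a,R)$ is admissible and $A=B[z;a,R]$.

Lemma \ref{chain}, applied to the sequence $x,y$, gives $\pdim_BR=2=\gldim B$. The Hilbert series and the global dimension of $A$ now follow from Theorem \ref{extension theorem}. The space $\Tor_1^B(R,k)\cong I/I\m_B$ has the basis $\{y^jx\mid j\geqslant 0\}$. So $\Tor_2^A(k,k)$ is infinite-dimensional by Theorem \ref{extension theorem} (2).
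\end{proof}

The last example shows that $\Lambda_3$ is a limit of Koszul algebras with the same Hilbert series and the expected global dimension.

\begin{proposition}
For $c\in k\setminus\{-1\}$, let
$$A^c=k\langle x,y,z\rangle/(xy,\ xz+yz,\ zx-c\,zy,\ zy^2).$$
Then $H_{A^c}(t)=(1-t)^{-3}$. If $c\neq 0$, then $A^c$ is Koszul of global dimension $3$, whereas $\gldim A^0=4$.
\end{proposition}
\begin{proof}
Let $B$ and $a$ be as in the previous proof, and let $I=(x-cy)B+y^2B$. Then $I$ is spanned by the elements $y^jx^l$ with $j\geqslant 2$ and the elements $(x-cy)x^l$, where $l\geqslant 0$. So the images of $1,y,yx,yx^2,\cdots$ form a basis of $R=B/I$. In $R$,
$$1\cdot a=(1+c)y\quad\text{and}\quad yx^l\cdot a=yx^{l+1}\ \text{ for } l\geqslant 0.$$
Hence $(a,R)$ is admissible, $A^c=B[z;a,R]$, and $H_{A^c}(t)=(1-t)^{-3}$.

Suppose $c\neq 0$. Then $y^2=-c^{-1}(x-cy)y$, so $I=(x-cy)B$. Since $H_I(t)=tH_B(t)$, the module $I$ is free. Thus $P_R^B(s,t)=1+st$, and $P_k^{A^c}(s,t)=(1+st)^3$ by Theorem \ref{extension theorem} (2). The case $c=0$ is Corollary \ref{three generators}.
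\end{proof}

\begin{remark}\label{limits}
Every counterexample in this article maps onto $k\langle x,y\rangle/(xy)$, except for the algebra of Theorem \ref{quadratic example} and its tensor powers, which map onto the isomorphic algebra $k\langle y,u\rangle/(yu)$. In $k\langle x,y\rangle/(xy)$, the ideal $(x)$ is not finitely generated as a right ideal, and the ideal $(y)$ is not finitely generated as a left ideal. So none of the counterexamples is left or right noetherian. In particular, Theorem \ref{all pairs} shows that the noetherian hypothesis cannot be removed from the equality of the two dimensions for PI algebras \cite{SZ}.
\end{remark}

\end{document}
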